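# Holomorphic $H$-spherical distribution vectors and the spectrum condition

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G/H$ be a non-compactly causal symmetric space. Gindikin, Krötz and Ólafsson characterized the boundary values of $K$-fixed vectors, among all $H$-fixed distribution vectors, by holomorphic extension to a domain $\Xi_H$. We show that regularity at two explicit covectors is enough. This holds for all Harish-Chandra modules and all $K$-types, and a version with a half space holds for every semisimple group with finite center. For unitary representations, finite length is not needed and microlocal square integrability suffices. This order of regularity is optimal. As an application we identify the Hardy space of $\Xi_H$ with the space of $L^2$-functions on $G/H$ whose spectrum along light rays is one-sided.

## Introduction

A distribution on the line which extends holomorphically to one side is smooth in one of the two cotangent directions. The converse is false in general. This paper shows that it is true, in a global form, for invariant distribution vectors on a non-compactly causal (NCC) symmetric space $G/H$.

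Our starting point is [GKÓ04]. That paper constructs a domain $\Xi_H\subseteq G_{\mathbb C}/K_{\mathbb C}$ and a path $a_t$, $0\le t\le1$, which leads through $\Xi_H$ from $G/K$ to the boundary orbit $G/H$. Its main theorem concerns admissible representations of finite length. It says that
$$v_K\mapsto v_H=\lim_{t\nearrow1}\pi(a_t)v_K$$
maps the $K$-fixed vectors bijectively onto those $H$-fixed distribution vectors whose matrix coefficients extend holomorphically to $\Xi_H$.

Frahm, Neeb and Ólafsson [FNÓ23] and Simon [S24] later constructed the limit $\beta(v)$ for every $K$-finite vector $v$, as a distribution vector. To our knowledge the image of $\beta$ has not been determined. The closest result concerns de Sitter space, where Ólafsson and Sitiraju [ÓS23] characterize the basic spherical distributions with non-exceptional parameter by their analytic wave front sets. Its background is the uniqueness of invariant Hadamard states [A85, KW91] and the spectrum condition of [R96].

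In Section 2 we determine the image of $\beta$. Let $G$ be any connected semisimple group with finite center, and let $V$ be a Harish-Chandra module. Let $Y\ne0$ lie in the closure of the polyhedron which defines the crown, and put $a_t=\exp(itY)$. Then
$$\beta\colon V\xrightarrow{\ \simeq\ }\{\eta\in V^{-\infty}:\ \eta\text{ is }\operatorname{Ad}(a_1)\mathfrak k_{\mathbb C}\text{-finite and }\xi(Y)\le0\text{ for all }\xi\in WF(\eta)\}$$
(Theorem 2.3.1). Here $WF$ is the smooth wave front set, so no analyticity is assumed. In the NCC case it is enough that $WF(\eta)$ omits two nilpotent covectors $E_+$ and $E_-$ (Theorem 2.4.1).

In Section 3 we turn to arbitrary unitary representations. An $H$-fixed distribution vector is of the form $v_H$ as soon as it lies microlocally in the Hilbert space at $E_+$ and $E_-$. Equivalently, its spectrum along $\exp(\mathbb RE_\pm)$ is one-sided (Theorem 3.1.2). Neither the order of regularity nor the number of covectors can be lowered in general.

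Section 4 contains an application. The Hardy space $\mathcal H^2(\Xi_H)$ was defined in [GKÓ04] by its Plancherel measure, and its norm was expressed through $G$-orbit integrals in [GKÓ06]. We prove a Paley–Wiener theorem which describes its boundary values in terms of $G/H$ alone. We also show that its norm is a supremum of weighted $L^2$-integrals (Theorem 4.2.1).

Wave front sets for representations go back to Howe [Ho81], and for distribution vectors to Manchon [Ma98]. The scaling argument in Section 3 is a variant of the radial point estimates of [Me94, V13] and of the horizon argument of [KW91]. The facts from microlocal analysis which we use are listed in the appendix.

## 1. Crowns and light rays

This section contains the geometric input: two lemmas on cones and one growth estimate.

### 1.1. The crown

Let $G$ be a connected semisimple Lie group with finite center and universal cover $\tilde G$. Let $G_{\mathbb C}$ be the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$. We use the same letter for an element of $\tilde G$ and for its image in $G_{\mathbb C}$.

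Fix a Cartan involution $\theta$, with $\mathfrak g=\mathfrak k+\mathfrak p$, and an Iwasawa decomposition $G=NAK$. Let $\Sigma$ be the set of restricted roots, $m_\alpha$ their multiplicities and $\mathcal W$ the Weyl group. Put $M=Z_K(A)$ and $\mathfrak b=\mathfrak a+\mathfrak n$. We identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form $B$, and we trivialize $T^*G$ by left translations. The crown is
$$\Xi=\tilde G\exp(i\Omega)K_{\mathbb C}/K_{\mathbb C},\qquad \Omega=\{Y\in\mathfrak a:|\alpha(Y)|<\pi/2\text{ for all }\alpha\in\Sigma\}.$$
Fix $0\neq Y\in\overline\Omega$ and put
$$a_t=\exp(itY),\qquad x=a_1,\qquad \mathfrak k_Y=\operatorname{Ad}(x)\mathfrak k_{\mathbb C}.$$

**Lemma 1.1.1.** *Let $\xi\in\mathfrak g$ be orthogonal to $\mathfrak k_Y$, with $B(\xi,\xi)\le0$ and $B(\xi,Y)=0$. If $B(\operatorname{Ad}(\exp X)\xi,Y)\le0$ for all $X\in\mathfrak g\cap\mathfrak k_Y$, then $\xi=0$.*

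**Proof.** Write $\xi=\xi_0+\sum\xi_\alpha$ in root components. Since $\operatorname{Ad}(x)^{-1}\xi\in\mathfrak p_{\mathbb C}$, we have $\xi_0\in\mathfrak a$ and $\theta\xi_\alpha=-e^{2i\alpha(Y)}\xi_{-\alpha}$. As $\xi$ is real, only roots with $\alpha(Y)\in\{0,\pm\pi/2\}$ occur. Thus
$$\xi=\xi'+\xi_++\theta\xi_+,\qquad \xi'\in\mathfrak p,\quad [Y,\xi']=0,\quad [Y,\xi_+]=\tfrac\pi2\xi_+ .$$
The element $X=\xi_+-\theta\xi_+$ lies in $\mathfrak g\cap\mathfrak k_Y$. The function $s\mapsto B(\operatorname{Ad}(\exp sX)\xi,Y)$ is therefore maximal at $0$, and so
$$0=B(\xi,[Y,X])=\pi B(\xi_+,\theta\xi_+).$$
Hence $\xi_+=0$ and $\xi\in\mathfrak p$. Now $B(\xi,\xi)\le0$ gives $\xi=0$. ∎

### 1.2. Light rays of an NCC space

Whenever $H$ occurs, we are in the setting of [GKÓ04, Sect. 1]. Thus $\mathfrak g$ is simple, $G\subseteq G_{\mathbb C}$, and $T_0\in\mathfrak a$ is a dominant element such that $\operatorname{ad}T_0$ has spectrum $\{0,\pm1\}$. We take $Y=X_H=\frac\pi2T_0$.

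The group $H$ is the fixed group of $\theta\circ\operatorname{Ad}(x^2)$, and $\mathfrak q=\mathfrak h^\perp$. One has $\mathfrak k_Y=\mathfrak h_{\mathbb C}$ and $H=H_0M$. With $\Omega_H$ the interior of the convex hull of $\mathcal WX_H$, we put
$$\Xi_H=G\exp(i\Omega_H)K_{\mathbb C}/K_{\mathbb C}.$$

Let $\gamma$ be the highest root, so that $\gamma(T_0)=1$. Choose an $\mathfrak{sl}_2$-triple $e_\gamma\in\mathfrak g^\gamma$, $f_\gamma=-\theta e_\gamma$, $h_\gamma\in\mathfrak a$, and set
$$X_0=e_\gamma+f_\gamma\in\mathfrak h,\qquad E_\pm=h_\gamma\mp(e_\gamma-f_\gamma)\in\mathfrak q.$$
Then $[X_0,E_\pm]=\pm2E_\pm$ and $\theta E_+=-E_-$. Moreover,
$$B(E_+,E_-)>0,\qquad B(E_\pm,T_0)=B(h_\gamma,T_0)>0.\tag{1.2.1}$$
We call the curves $s\mapsto g\exp(sE_\pm)H$ *light rays*.

Let $\mathfrak g_j$ be the $j$-eigenspace of $\operatorname{ad}X_0$. Since $X_0$ is conjugate to $h_\gamma$, only $j=0,\pm1,\pm2$ occur.

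**Lemma 1.2.1.**

(i) *$\mathfrak g_{\pm2}\cap\mathfrak q=\mathbb RE_\pm$.*

(ii) *Let $C\subseteq\mathfrak q\setminus\{0\}$ be a closed $H_0$-invariant cone which contains neither $E_+$ nor $E_-$. Then $B(\xi,T_0)\le0$ for all $\xi\in C$.*

**Proof.** (i) The $2$-eigenspace of $\operatorname{ad}h_\gamma$ is $\mathfrak g^\gamma$. Hence $\mathfrak g_2$ lies in the subalgebra generated by $\mathfrak g^{\gamma}$ and $\mathfrak g^{-\gamma}$. An element of $\mathfrak q$ in this subalgebra has the form $\xi=ch_\gamma+Z+\theta Z$ with $Z\in\mathfrak g^\gamma$. The $\mathfrak g^\gamma$-component of the equation $[X_0,\xi]=2\xi$ reads $Z=-ce_\gamma$. Thus $\xi=cE_+$. Apply $\theta$ for the other sign.

(ii) For $\xi\in C$, part (i) gives
$$\lim_{s\to\infty}e^{-2s}\operatorname{Ad}(\exp sX_0)\xi=\frac{B(\xi,E_-)}{B(E_+,E_-)}E_+ .$$
Hence $B(\xi,E_-)\le0$. Likewise $B(\xi,E_+)\le0$, and so $B(\xi,h_\gamma)\le0$.

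We now average $h_\gamma$ over $(K\cap H)_0$. The result is a central element of the centralizer of $T_0$, and it lies in $\mathfrak p$. It is a multiple of $T_0$, because exactly one simple root is non-zero on $T_0$. The multiple is positive by (1.2.1). Since $C$ is invariant, the assertion follows. ∎

### 1.3. Growth of the Iwasawa components

We return to general $G$ and $Y$. Let $f_0(g)$ be the determinant of
$$\mathfrak b_{\mathbb C}\oplus\mathfrak k_{\mathbb C}\to\mathfrak g_{\mathbb C},\qquad (W,Z)\mapsto\operatorname{Ad}(g)^{-1}W+Z.$$
The open double coset $G_{\mathbb C}^\circ=N_{\mathbb C}A_{\mathbb C}K_{\mathbb C}$ is the set $\{f_0\ne0\}$. It contains $\tilde G\exp(i\Omega)$, see [GKÓ04, (1.2.1)].

Let $J$ be the simply connected complex group with Lie algebra $\mathfrak b_{\mathbb C}\times\mathfrak k_{\mathbb C}$. Multiplication defines a covering $J\to G_{\mathbb C}^\circ$. Put $\mathcal S=\{z\in\mathbb C:|\operatorname{Im}z|<1\}$. Then $(g,z)\mapsto g\exp(zY)$ lifts to a map
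$$l=(p,\kappa)\colon\tilde G\times\mathcal S\to J,\qquad l(\mathbf 1,0)=\mathbf 1.$$
For $z=0$ this is the Iwasawa decomposition of $\tilde G$.

Let $\mathcal M$ be the algebra of matrix coefficients of finite dimensional holomorphic representations of $J$. The next lemma is a variant of [S24, Th. 2]. We need it also for non-unitary and non-semisimple representations of the center of $\mathfrak k$.

**Lemma 1.3.1.** *Let $\Phi\in\mathcal M$. For $g$ in a compact set and $0\le t<1$, one has $|\Phi(l(g,it))|\le c(1-t)^{-n}$ for suitable $c$ and $n$.*

**Proof.** Let $f$ be a regular function on $G_{\mathbb C}$ without zeros in $G^\circ_{\mathbb C}$, and let $g_0\in\tilde G$. By the Weierstrass preparation theorem, near $(g_0,i)$ the function $f(g\exp zY)$ is a unit times a product $\prod_j(z-z_j(g))$. For $g\in\tilde G$ we have $\operatorname{Im}z_j(g)\ge1$. Hence $\partial_t\log f(ga_t)=O((1-t)^{-1})$. It follows that, locally uniformly in $g$,
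$$\log f(ga_t)=O\Big(\log\frac2{1-t}\Big).\tag{1.3.1}$$

Write the second factor of $J$ as $\mathfrak z_{\mathbb C}\times K'$, where $\mathfrak z$ is the center of $\mathfrak k$ and $K'$ is semisimple. Then $\Phi$ is a finite sum of products of three kinds of factors: regular functions on $N_{\mathbb C}\times K'$, linear forms on $\mathfrak a_{\mathbb C}\times\mathfrak z_{\mathbb C}$, and exponentials of such forms.

Let $Z_{\mathbb C}=\exp\mathfrak z_{\mathbb C}\subseteq G_{\mathbb C}$. The variety $G^\circ_{\mathbb C}$ is the quotient of $N_{\mathbb C}\times A_{\mathbb C}\times Z_{\mathbb C}\times K'$ by a finite group. So regular functions on $N_{\mathbb C}\times K'$ are integral over $\mathbb C[G_{\mathbb C}][1/f_0]$. They grow polynomially by (1.3.1).

A suitable power of any character of $A_{\mathbb C}\times Z_{\mathbb C}$ descends to a function $f/f_0^m$ with $f$ as above. The differentials of these characters span the linear forms on $\mathfrak a_{\mathbb C}\times\mathfrak z_{\mathbb C}$. By (1.3.1), all linear forms grow at most logarithmically. ∎

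## 2. The spectrum condition for Harish-Chandra modules

In this section we determine the image of $\beta$. The idea is to divide a given distribution vector by the boundary values of the Iwasawa components and to show that the quotient is constant.

### 2.1. An algebra of distributions

For $W,Z\in\mathfrak g$ put
$$L(W)u(g)=\partial_s|_{s=0}\,u(\exp(sW)g),\qquad R(Z)u(g)=\partial_s|_{s=0}\,u(g\exp sZ),$$
and extend complex linearly. Define
$$\mathcal A=\{u\in\mathcal D'(\tilde G):B(\xi,Y)<0\text{ for all }(g,\xi)\in WF(u)\},\qquad \tilde G^\circ=\{g\in\tilde G:f_0(gx)\ne0\}.$$
By (A1) and (A2), the space $\mathcal A$ is stable under differentiation and under products. The function $g\mapsto f_0(gx)$ is analytic and not identically zero on $\tilde G$. So Lemma A.2.1 gives
$$u\in\mathcal A,\quad u|_{\tilde G^\circ}=0\quad\Longrightarrow\quad u=0.\tag{2.1.1}$$

Call $u$ *finite* if it lies in a finite dimensional space stable under $L(\mathfrak b)$ and $R(\mathfrak k_Y)$.

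**Lemma 2.1.1.** *If $u$ is finite and $B(\xi,Y)\le0$ on $WF(u)$, then $u\in\mathcal A$.*

**Proof.** Let $(g,\xi)\in WF(u)$. Each of the vector fields in $L(\mathfrak b)$ and $R(\mathfrak k_Y)$ has a non-zero polynomial which annihilates $u$. By (A1), $\xi\perp\mathfrak k_Y$ and $\operatorname{Ad}(g)\xi\in\mathfrak b^\perp=\mathfrak m+\mathfrak n$. In particular $B(\xi,\xi)\le0$.

For $X\in\mathfrak g\cap\mathfrak k_Y$, the right translate of $u$ by $\exp X$ lies in $R(U(\mathfrak k_Y))u$. Its wave front set is thus contained in that of $u$. Hence $B(\operatorname{Ad}(\exp X)\xi,Y)\le0$. Lemma 1.1.1 now excludes $B(\xi,Y)=0$. ∎

Let $\Phi\in\mathcal M$. By Lemma 1.3.1 and (A3), the limit
$$[\Phi]=\lim_{t\nearrow1}\Phi(l(\cdot,it))$$
exists in $\mathcal D'(\tilde G)$, and $B(\xi,Y)\le0$ on its wave front set.

On $\Phi(l(\cdot,it))$, the operator $L(W)$ with $W\in\mathfrak b$ acts as the left derivative of $\Phi$ in the first factor. The operator $R(\operatorname{Ad}(a_t)Z)$ with $Z\in\mathfrak k_{\mathbb C}$ acts as the right derivative in the second factor. These relations pass to the limit. So $[\Phi]$ is finite, and $[\Phi]\in\mathcal A$.

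On $\tilde G^\circ$, the maps $l(\cdot,it)$ converge locally uniformly to an analytic lift of $g\mapsto gx$. There $[\Phi]$ is an analytic function and $[\Phi\Phi']=[\Phi][\Phi']$.

### 2.2. The boundary value map

Let $V$ be a Harish-Chandra module. Denote by $(\pi,V^\infty)$ its Casselman–Wallach globalization, and by $V^{-\infty}$ the dual of the globalization of the contragredient module. Both constructions are exact functors [W92, BK14].

By Casselman's theorem [W88], $V$ embeds in a module $I$ induced from a finite dimensional representation $(\chi,F)$ of $MAN$. The spaces $I$, $I^\infty$ and $I^{-\infty}$ consist of the $K$-finite functions, the smooth functions and the distributions $v\colon G\to F$ with
$$v(mang)=\chi(man)v(g).$$
The group acts by right translation.

For $\eta\in V^{-\infty}$ and $\zeta\in(V^\infty)'$, let $m_{\eta,\zeta}$ be the distribution $\varphi\mapsto\zeta(\pi(\varphi)\eta)$ on $G$.

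**Definition 2.2.1.** The *wave front set* $WF(\eta)$ is the closure in $\mathfrak g\setminus\{0\}$ of the set of all $\xi$ such that $(g,\xi)\in WF(m_{\eta,\zeta})$ for some $g$ and $\zeta$. We say that $\eta$ satisfies the *spectrum condition* if $B(\xi,Y)\le0$ on $WF(\eta)$.

Clearly $WF(\pi(g)\eta)=\operatorname{Ad}(g)WF(\eta)$, and $WF(Z\eta)\subseteq WF(\eta)$ for $Z\in\mathfrak g_{\mathbb C}$.

The existence statements in the next proposition are known [KS04, FNÓ23, S24].

**Proposition 2.2.2.** *For $v\in V$, the map $s\mapsto\pi(\exp sY)v$ extends holomorphically to $\mathcal S$ with values in $V^\infty$. The weak limit $\beta(v)=\lim_{t\nearrow1}\pi(a_t)v$ exists in $V^{-\infty}$ and satisfies the spectrum condition. The map $\beta$ is injective, commutes with morphisms, and satisfies*
$$\beta(Zv)=(\operatorname{Ad}(x)Z)\beta(v)\qquad(Z\in\mathfrak g_{\mathbb C}).\tag{2.2.1}$$

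**Proof.** Embed $V$ in $I$. Then $v=\Phi(l(\cdot,0))$, where $\Phi(p,\kappa)=\chi(p)v(\kappa)$ has components in $\mathcal M$. The extension is $z\mapsto\Phi(l(\cdot,z))$. It takes values in the closed subspace $V^\infty$, because it does so for real $z$.

We have $Z\pi(a_t)v=\pi(a_t)(\operatorname{Ad}(a_t)^{-1}Z)v$. So Lemma 1.3.1 shows that each continuous seminorm of $\pi(a_t)v$ is $O((1-t)^{-n})$ for some $n$. For a smooth vector $w$ of the contragredient, all $t$-derivatives of $\langle\pi(a_t)v,w\rangle$ are $O((1-t)^{-n})$ with one and the same $n$, since they can be moved onto $w$. Hence the limit exists, and (2.2.1) follows.

The spectrum condition and injectivity follow from (A3), applied to $\zeta(\pi(g\exp zY)v)$. Compatibility with morphisms is clear from the construction. ∎

### 2.3. The image of the boundary value map

**Theorem 2.3.1.** *Let $V$ be a Harish-Chandra module and $0\ne Y\in\overline\Omega$. Then $\beta$ is a bijection from $V$ onto the space of $\mathfrak k_Y$-finite vectors in $V^{-\infty}$ which satisfy the spectrum condition.*

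**Proof.** In view of Proposition 2.2.2, only surjectivity remains. Let $\eta$ be such a vector. Put $\mathcal E=U(\mathfrak k_Y)\eta\subseteq I^{-\infty}$, and define a representation of $\mathfrak k_{\mathbb C}$ on $\mathcal E$ by
$$\sigma(Z)=\pi(\operatorname{Ad}(x)Z)|_{\mathcal E}.$$
It integrates to the second factor of $J$.

Regard the inclusion $\mathcal E\to I^{-\infty}$ as a $\operatorname{Hom}(\mathcal E,F)$-valued distribution $U$ on $\tilde G$, so that $U(g)\eta'=\eta'(g)$. It satisfies
$$L(W)U=\chi(W)U,\qquad R(\operatorname{Ad}(x)Z)U=U\sigma(Z)\qquad(W\in\mathfrak b,\ Z\in\mathfrak k_{\mathbb C}).\tag{2.3.1}$$
Its entries have the form $m_{\eta',\zeta}$ with $\eta'\in\mathcal E$, where $\zeta$ is a component of evaluation at $\mathbf 1$. By Lemma 2.1.1 they belong to $\mathcal A$. We may therefore form
$$T=\big([\chi(p)^{-1}]\,U\big)\,[\sigma(\kappa)^{-1}],$$
and $T$ has entries in $\mathcal A$.

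On $\tilde G^\circ$, the two outer factors are the inverses of the analytic functions $[\chi(p)]$ and $[\sigma(\kappa)]$. The function $[\chi(p)]$ satisfies the first equation of (2.3.1) and is annihilated by $R(\mathfrak k_Y)$. The function $[\sigma(\kappa)]$ satisfies the second equation and is annihilated by $L(\mathfrak b)$. Hence
$$L(\mathfrak b)T=R(\mathfrak k_Y)T=0\quad\text{on }\tilde G^\circ.$$
By the definition of $f_0$, these vector fields span the complexified tangent space at each point of $\tilde G^\circ$. So all first derivatives of $T$ vanish on $\tilde G^\circ$. They lie in $\mathcal A$, and by (2.1.1) they vanish everywhere. Thus $T$ is a constant matrix.

Put $\Phi(p,\kappa)=\chi(p)T\sigma(\kappa)\eta$. Then $[\Phi]=U\eta$ on $\tilde G^\circ$, hence on $\tilde G$ by (2.1.1).

Let $v=\Phi(l(\cdot,0))$. For $m$ in the preimage of $M$ in $\tilde G$, the function
$$\Phi(l(mg,z))-\chi(m)\Phi(l(g,z))$$
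has boundary value $\eta(mg)-\chi(m)\eta(g)=0$. It vanishes by (A3). Therefore $v$ descends to $G$ and lies in $I^\infty$. It is $K$-finite by construction, and $\beta(v)=\eta$.

Finally, $\eta$ has image $0$ in $(I/V)^{-\infty}$. Since $\beta$ is injective for $I/V$, we get $v\in V$. ∎

### 2.4. Two covectors suffice

Now let $G/H$ be NCC. For $v_K\in V^K$, the vector $\beta(v_K)$ is the vector $v_H$ of [GKÓ04], with $V$ the module of the conjugate dual representation used there.

**Theorem 2.4.1. (Microlocal characterization)** *Let $V$ be a Harish-Chandra module. An $\mathfrak h$-finite vector $\eta\in V^{-\infty}$ belongs to $\beta(V)$ if and only if $E_+,E_-\notin WF(\eta)$. In particular,*
$$V^K\to\{\eta\in(V^{-\infty})^H:E_+,E_-\notin WF(\eta)\},\qquad v_K\mapsto v_H,$$
*is an isomorphism.*

**Proof.** Necessity follows from Proposition 2.2.2 and (1.2.1).

Conversely, let $\eta$ be $\mathfrak h$-finite. Then $WF(\eta)\subseteq\mathfrak q$ by (A1). This closed cone is $H_0$-invariant, because $\pi(H_0)\eta\subseteq U(\mathfrak h)\eta$. If it omits $E_\pm$, then Lemma 1.2.1 gives the spectrum condition, and Theorem 2.3.1 applies.

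By (2.2.1), $\beta(v)$ is annihilated by $\mathfrak h$ exactly when $v$ is $K$-fixed. In that case $\beta(v)$ is also fixed by $M$, hence by $H$. ∎

**Corollary 2.4.2. (Multiplicity one)** *In every spherical principal series, reducible or not, the $H$-fixed distribution vectors whose wave front set omits $E_+$ and $E_-$ form the line $\mathbb Cv_H$.* ∎

## 3. Unitary representations

We keep the NCC setting and let $(\pi,\mathcal H)$ be any unitary representation on a separable Hilbert space. We first state the theorem. We then prove it by a scaling argument and a disintegration.

### 3.1. The $L^2$-threshold

Define Sobolev norms $\|\cdot\|_\nu$, $\nu\in\mathbb N$, by the monomials of degree at most $\nu$ in a fixed basis of $\mathfrak g$. Let $\mathcal H^{-\nu}$ be the corresponding antiduals, so that $\mathcal H^{-\infty}=\bigcup_\nu\mathcal H^{-\nu}$. Sobolev spaces of $\mathcal H$-valued functions on $G$ are denoted by $L^2_s$.

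A vector $\eta\in\mathcal H^{-\nu}$ is a finite sum $\sum D_jw_j$ with $w_j\in\mathcal H$ and $D_j\in U(\mathfrak g)$ of degree at most $\nu$. So $u_\eta(g)=\pi(g)\eta$ is an $\mathcal H$-valued distribution which lies locally in $L^2_{-\nu}$.

**Definition 3.1.1.** We say that $\eta$ *lies microlocally in $\mathcal H$ at $\xi$* if $Qu_\eta\in L^2_{\rm loc}(G,\mathcal H)$ for some properly supported scalar pseudodifferential operator $Q$ of order $0$ which is elliptic at $(\mathbf 1,\xi)$.

By unitarity, the same then holds at $(g,\xi)$ for every $g\in G$. Below, $\pi(a_t)$ is the positive self-adjoint operator $e^{it\partial\pi(X_H)}$. Fourier transforms are taken with the kernel $e^{-is\tau}$.

**Theorem 3.1.2.** *For $\eta\in(\mathcal H^{-\infty})^H$ the following are equivalent:*

(a) *$\eta$ lies microlocally in $\mathcal H$ at $E_+$ and at $E_-$.*

(b) *For all $w\in\mathcal H^\infty$, the two tempered functions $s\mapsto\langle\pi(\exp sE_\pm)\eta,w\rangle$ have Fourier transforms supported in $]-\infty,0]$.*

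(c) *There is a vector $v_K\in\mathcal H^K$ whose orbit map extends to a holomorphic map $\Xi_H\to\mathcal H$, and $\pi(a_t)v_K\to\eta$ weakly in $\mathcal H^{-\infty}$.*

*The vector $v_K$ is unique.*

Uniqueness follows from (A3). For the proof, fix $\nu$ with $\eta\in\mathcal H^{-\nu}$.

### 3.2. Scaling along a light ray

**Proof of (a)⇒(b).** We treat $E=E_+$. For $E_-$, replace $X_0$ by $-X_0$.

Write $\partial\pi(E)=iD$. Let $\mathcal D_+$ be the space of smooth vectors whose spectral measure for $D$ has compact support in $]0,\infty[$. Since $\operatorname{Ad}(\exp sE)$ is polynomial in $s$, the operators $\psi(D)$ with $\psi\in C_c^\infty(\mathbb R)$ preserve $\mathcal H^\infty$, and $\mathcal D_+$ is stable under $\mathfrak g$. In particular $E$ is invertible on $\mathcal D_+$. Assertion (b) for $E$ says that $\eta$ annihilates $\mathcal D_+$.

Let $w\in\mathcal D_+$, and let $\varphi\in C_c^\infty(G)$ be supported near $\mathbf 1$. For $r\ge1$ put
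$$d_r=\exp(-(\log r)X_0)\in H,\qquad W_r(\varphi,w)(g)=\varphi(g)\pi(gd_r)w.$$
The $L^2$-norm of $W_r=W_r(\varphi,w)$ does not depend on $r$. For $Z\in\mathfrak g_j$ we have
$$R(Z)W_r(\varphi,w)=W_r(R(Z)\varphi,w)+r^jW_r(\varphi,Zw).\tag{3.2.1}$$
Apply this with $Z=E$ and with $E^{-1}w$ in place of $w$. Induction on $m$ gives $\|W_r\|_{L^2_{-m}}=O(r^{-2m})$. Using (3.2.1) again, we obtain
$$\|R(Z)^nW_r\|_{L^2_{-m}}=O(r^{n-2m})\qquad(Z\in\mathfrak g_j,\ j\le1).\tag{3.2.2}$$

Put
$$\Gamma=\{\xi\in\mathfrak g_{-2}\setminus\{0\}:B(\xi,E)\ge0\}.$$
We claim that $W_r\to0$ in $L^2_\nu$, microlocally at every $(g,\xi)$ with $\xi\notin\Gamma$. There are two cases.

If $\xi\notin\mathfrak g_{-2}$, then $B(\xi,Z)\ne0$ for some $Z\in\mathfrak g_j$ with $j\le1$. Take $n=2\nu+1$ and $m=\nu+1$ in (3.2.2). The right side is $O(r^{-1})$, and the elliptic estimate (A5) gives the claim.

If $B(\xi,E)<0$, use coordinates $g=g(y')\exp(y_1E)$. Then
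$$W_r=\varphi\,\pi(g(y'))e^{iy_1D}\pi(d_r)w.$$
The $D$-spectrum of $\pi(d_r)w$ lies in $[cr^2,\infty[$ for some $c>0$. Integration by parts in $y_1$ yields
$$\|\widehat{W_r}(\xi)\|\le c_n(r^2+|\xi_1|)^{-n}\qquad(\xi_1\le0,\ n\in\mathbb N).$$
This proves the claim in the second case.

On the other hand, $u_\eta$ is microlocally in $L^2$ on $G\times\Gamma$. If $\xi\notin\mathfrak q$, this follows from $R(\mathfrak h)u_\eta=0$. If $\xi\in\Gamma\cap\mathfrak q$, then $\xi$ is a positive multiple of $E_-$ by Lemma 1.2.1, and (a) applies.

Choose $Q$ of order $0$ such that $Qu_\eta\in L^2_{\rm loc}$ and $Q$ is microlocally the identity near $\operatorname{supp}\varphi\times\Gamma$. Assume $\int\varphi=1$. Since $\pi$ is unitary and $\eta$ is fixed by $d_r$,
$$\langle\eta,w\rangle=\langle u_\eta,W_r\rangle=\langle Qu_\eta,W_r\rangle+\langle u_\eta,(1-Q)^*W_r\rangle.$$
The family $W_r$ is bounded in $L^2$ and tends to $0$ in $L^2_{-1}$. So it tends to $0$ weakly in $L^2$, and the first term tends to $0$. The second term tends to $0$ by the claim. Hence $\langle\eta,w\rangle=0$. ∎

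### 3.3. Continuation to the Riemannian space

**Lemma 3.3.1.** *Let $v\in\mathcal H$ lie in the domain of $\pi(a_t)$ for $0\le t<1$. Suppose that $\langle\pi(a_t)v,w\rangle\to\langle\eta,w\rangle$ for all $w$ in a dense $G$-invariant space of analytic vectors. Then $\pi(a_t)v$ is bounded in $\mathcal H^{-\nu}$ and converges weakly to $\eta$ in $\mathcal H^{-\infty}$.*

**Proof.** Let $w$ be in that space and put $h(z)=\langle\pi(\exp zX_H)v,w\rangle$. Since $w$ is analytic, a factor $\pi(a_\varepsilon)$ can be moved onto $w$. So $h$ is bounded and continuous on $0\le\operatorname{Im}z\le1$. On the two boundary lines,
$$|h(s)|\le\|v\|\,\|w\|,\qquad |h(s+i)|\le ce^{c|s|}\|\eta\|_{-\nu}\|w\|_\nu .$$
The maximum principle for $e^{-z^2}h(z)$ gives $|h(it)|\le c'\|w\|_\nu$, with $c'$ independent of $w$ and $t$. A dense $G$-invariant space of smooth vectors is dense in $\mathcal H^\infty$ [P72]. Both assertions follow. ∎

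**Proof of (c)⇒(a).** By the lemma, the functions $\langle\pi(g\exp zX_H)v_K,w\rangle$ with $\|w\|_\nu\le1$ are uniformly bounded for $g$ and $\operatorname{Re}z$ in compact sets and $0\le\operatorname{Im}z<1$.

Use coordinates adapted to $X_H$ and a cutoff $\varphi$. By (A3), $\|\widehat{\varphi u_\eta}(\xi)\|_{-\nu}$ decreases rapidly on closed cones in $\{\xi_1>0\}$. The norm $\|\widehat{\varphi u_\eta}(\xi)\|_{\nu}$ grows at most polynomially. Since $\|w\|^2\le\|w\|_\nu\|w\|_{-\nu}$, the distribution $u_\eta$ is microlocally smooth wherever $B(\xi,X_H)>0$. By (1.2.1) this includes $E_\pm$. ∎

**Proof of (b)⇒(c).** First let $\pi$ be irreducible. By (A4) we have $B(\xi,E_\pm)\le0$ on $WF(\eta)$. So $E_\pm\notin WF(\eta)$ by (1.2.1), and Theorem 2.4.1 gives $\eta=\beta(v)$ with $v\in\mathcal H^K$. The orbit map of $v$ extends to a holomorphic map $\mathbf F\colon\Xi\to\mathcal H$ [KS04, Th. 3.1].

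For $\frac12\le s<1$ let $\Xi_s=G\exp(is\Omega_H)K_{\mathbb C}/K_{\mathbb C}$, an open subset of $\Xi_H$. We claim that
$$\sup_{\Xi_s}\|\mathbf F\|\le\|\pi(a_s)v\|\le c_s\|\eta\|_{-\nu},\tag{3.3.1}$$
with $c_s$ independent of $\pi$.

By the spectral theorem for $A$, the function $Z\mapsto\|\pi(\exp iZ)v\|^2$ is convex on $\Omega$. It is also $\mathcal W$-invariant. This gives the first inequality.

Put $t=2s-1$. Then $a_tK_{\mathbb C}\in\Xi_s$, and Cauchy's estimates at this point give $\|\pi(a_t)v\|_\nu\le c_s\|\pi(a_s)v\|$. Consequently
$$\|\pi(a_s)v\|^2=\lim_{t'\nearrow1}\langle\pi(a_{t'})v,\pi(a_t)v\rangle=\langle\eta,\pi(a_t)v\rangle\le c_s\|\eta\|_{-\nu}\|\pi(a_s)v\|.$$
This proves (3.3.1).

In general, write $\mathcal H=\int^\oplus\mathcal H_\omega\,d\mu(\omega)$ with irreducible fibres. The expression $\eta=\sum D_jw_j$ gives a decomposition
$$\eta=\int\eta_\omega\,d\mu(\omega),\qquad \int\|\eta_\omega\|_{-\nu}^2\,d\mu(\omega)<\infty.$$
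Invariance under $H$ and condition (b) amount to countably many equations $\pi(\Psi)\eta=0$, with rapidly decreasing functions $\Psi$ on $G$. They therefore hold for almost all $\eta_\omega$. Thus $\eta_\omega=\beta(v_\omega)$ with $v_\omega\in\mathcal H_\omega^K$.

The field $v_\omega$ is measurable. Indeed, where $v_\omega\ne0$ we have
$$\int_K\pi_\omega(k)\eta_\omega\,dk=\phi_\omega(x)v_\omega .$$
Here $\phi_\omega$ is the continued spherical function, and $\phi_\omega(x)=\|\pi_\omega(a_{1/2})v_\omega\|^2/\|v_\omega\|^2\ge1$ depends continuously on the spherical parameter.

By (3.3.1), the vector $v_K=\int v_\omega\,d\mu$ belongs to $\mathcal H^K$, and $\int\mathbf F_\omega\,d\mu$ is a holomorphic extension of its orbit map to $\Xi_H$. If $w$ is analytic and $\varepsilon>0$ is small, then
$$\lim_{t\nearrow1}\langle\pi(a_t)v_K,w\rangle=\langle\pi(a_{1-\varepsilon})v_K,\pi(a_\varepsilon)w\rangle=\int\langle\eta_\omega,w_\omega\rangle\,d\mu(\omega)=\langle\eta,w\rangle .$$
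Lemma 3.3.1 completes the proof. ∎

## 4. An application: a Paley–Wiener theorem for the Hardy space

We now apply Theorem 3.1.2 to $L^2(G/H)$. We define a subspace by a condition on light rays, compute its norm on $\Xi_H$, and identify it with the Hardy space.

### 4.1. Functions with one-sided spectrum

Smooth vectors of $L^2(G/H)$ are smooth functions, and they grow at most polynomially along light rays.

**Definition 4.1.1.** Let $\mathcal P$ be the space of all $f\in L^2(G/H)$ such that, for every $\varphi\in C_c^\infty(G)$, the restriction of $\varphi*f$ to every light ray has Fourier transform supported in $]-\infty,0]$.

This is a closed $G$-invariant subspace.

Let $\mathcal Q\subseteq L^2(G/H)$ be any closed invariant subspace, and let $\mathcal Q^c$ be the space of its complex conjugates. Evaluation at the base point defines an $H$-fixed distribution vector $\eta_{\mathcal Q}$ of $\mathcal Q^c$ with
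$$\langle\pi(g)\eta_{\mathcal Q},\bar f\rangle=f(gH)$$
for smooth vectors $f\in\mathcal Q$. Thus $\mathcal Q\subseteq\mathcal P$ if and only if $\eta_{\mathcal Q}$ satisfies condition (b).

For $\mathcal Q=\mathcal P$, Theorem 3.1.2 provides an equivariant holomorphic map $\mathbf F\colon\Xi_H\to\mathcal P^c$. For $f\in\mathcal P$ we define the holomorphic function
$$\tilde f(z)=\langle\mathbf F(z),\bar f\rangle .$$

In this section $X$ and $Y$ are variables in $\mathfrak a$. Put $\delta(Z)=\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(Z)$. For $u\in\mathcal O(\Xi_H)$ and $Y\in\Omega_H$, set
$$I(u,Y)=\int_K\int_{\mathfrak a}|u(k\exp(X+iY)K_{\mathbb C})|^2\,|\delta(X+iY)|\,dX\,dk .$$
Then $I(u,0)$ is a positive multiple of $\|u\|^2_{L^2(G/K)}$. By [FJ80, Th. 2.6], we may normalize the measure on $G/H$ so that
$$\|f\|^2=\int_K\int_{\mathfrak a}|f(k\exp(X)H)|^2\,|\delta(X+iX_H)|\,dX\,dk.\tag{4.1.1}$$

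**Proposition 4.1.2.** *For $f\in\mathcal P$ one has $\|f\|^2=\sup_{Y\in\Omega_H}I(\tilde f,Y)$.*

**Proof.** First let $f$ be an analytic vector. For small $\varepsilon>0$,
$$\tilde f(k\exp(X+iY)K_{\mathbb C})=\big\langle\pi(\exp X)\mathbf F(\exp(i(1-\varepsilon)Y)K_{\mathbb C}),\ \pi(\exp i\varepsilon Y)\pi(k^{-1})\bar f\big\rangle .$$
The right side is bounded and continuous on $K\times\mathfrak a\times\overline{\Omega_H}$. At $Y=X_H$ it equals $f(k\exp(X)H)$.

Define $I_r(Y)$, for $r>0$, by inserting the factor $|e^{-rB(X+iY,X+iY)}|$ into $I(\tilde f,Y)$. This function is continuous and $\mathcal W$-invariant on $\overline{\Omega_H}$. Its integrand is plurisubharmonic in $X+iY$ and is integrated over all $X$. So $I_r$ is convex, and $I_r(Y)\le I_r(X_H)$.

Letting $r\to0$ gives $I(\tilde f,Y)\le\|f\|^2$. Fatou's lemma for $Y\to X_H$ shows that the supremum equals $\|f\|^2$.

For general $f$, approximate by analytic vectors. Fatou's lemma shows that the seminorm $\sup_YI(\tilde f,Y)^{1/2}$ is at most $\|f\|$. It equals the norm on a dense subspace, hence everywhere. ∎

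### 4.2. Identification with the Hardy space

We use two properties of $\mathcal H^2(\Xi_H)$ from [GKÓ04, Sect. 3.2 and Th. 3.4.1].

(H1) It is a $G$-invariant Hilbert space of holomorphic functions on $\Xi_H$, unitarily equivalent to $L^2(G/K)$.

(H2) There is an equivariant isometry $b\colon\mathcal H^2(\Xi_H)\to L^2(G/H)$ such that $b(u)(gH)=\lim_{t\nearrow1}u(ga_tK_{\mathbb C})$ for all $g\in G$ and all $u$ in a dense space of analytic vectors.

By equivariance, the dense space in (H2) may be taken $G$-invariant. We scale the Hardy norm to match (4.1.1).

**Theorem 4.2.1. (Paley–Wiener theorem)** *The image of $b$ is $\mathcal P$, and the inverse of $b$ is $f\mapsto\tilde f$. For all $u\in\mathcal H^2(\Xi_H)$,*
$$\|u\|^2=\sup_{Y\in\Omega_H}I(u,Y).$$

**Proof.** Let $\mathcal Q$ be the image of $b$. Point evaluations give an equivariant holomorphic map $\mathbf F_{\mathcal Q}\colon\Xi_H\to\mathcal Q^c$ with
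$$u(z)=\langle\mathbf F_{\mathcal Q}(z),\overline{b(u)}\rangle .$$
By (H2) and Lemma 3.3.1, $\eta_{\mathcal Q}$ satisfies (c) with $v_K=\mathbf F_{\mathcal Q}(K_{\mathbb C})$. Hence it satisfies (b), and $\mathcal Q\subseteq\mathcal P$.

By Proposition 4.1.2, the equivariant map
$$\mathcal P\to L^2(G/K),\qquad f\mapsto\tilde f|_{G/K},$$
is bounded. It is injective, because a holomorphic function on $\Xi_H$ is determined by its restriction to $G/K$, and $\tilde f=0$ implies $\|f\|=0$. Its polar decomposition yields an equivariant isometry $\mathcal P\to L^2(G/K)$.

Together with (H1) we obtain equivariant isometries
$$L^2(G/K)\simeq\mathcal Q\subseteq\mathcal P\to L^2(G/K).$$
The commutant of $G$ on $L^2(G/K)$ is abelian, so their composite is unitary. This forces $\mathcal Q=\mathcal P$.

Uniqueness of $v_K$ now gives $\mathbf F_{\mathcal Q}=\mathbf F$. The remaining assertions follow from this and Proposition 4.1.2. ∎

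### 4.3. Sharpness for $G=\mathrm{Sl}(2,\mathbb R)$ and a final remark

The order of regularity in Theorem 3.1.2 (a) cannot be lowered. Realize a unitary spherical principal series on $L^2(\mathbb R)$ as in [GKÓ04, Ex. 2.1.5]. For the appropriate $\lambda\in i\mathbb R$, the function
$$\eta(y)=(1-y^2)_+^{-(1+\lambda)/2}$$
is an $H$-fixed distribution vector. It is not a multiple of $v_H$, which has full support. Its singularities have the form $y_+^{-1/2+i\mu}$ with $\mu$ real. So $\eta$ has Sobolev order $-\varepsilon$ for every $\varepsilon>0$. By interpolation, $u_\eta$ lies locally in $L^2_{-\varepsilon}$ for every $\varepsilon>0$.

Both covectors are needed. The holomorphic discrete series of weight $2k$ has no $K$-fixed vector, but it has the $H$-fixed distribution vector $(z^2-1)^{-k}$. The wave front set of this representation is one half of the nilpotent cone, and it contains only one of $E_+$ and $E_-$. The conjugate representation gives the other sign.

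Finally, Theorem 4.2.1 computes the norm of functions already known to lie in $\mathcal H^2(\Xi_H)$. We do not prove that every $u\in\mathcal O(\Xi_H)$ with $\sup_YI(u,Y)<\infty$ belongs to this space.

## A. Appendix: Wave front sets

### A.1. Standard facts

The following facts can be found in [H83, Sects. 3.1, 8.1–8.3] and [H85, Sect. 18.1], or follow directly from the definitions there. On a group we apply (A3) and (A4) in coordinates $g=g(y')\exp(y_1Z)$, in which $\xi_1=B(\xi,Z)$.

**(A1)** Differential operators do not enlarge wave front sets. If $Pu=0$, then the principal symbol of $P$ vanishes on $WF(u)$.

**(A2)** If $WF(u)$ and $-WF(v)$ are disjoint, then the product $uv$ is defined. It is local, and it is the usual product where one factor is smooth. Its wave front set lies in the union of $WF(u)$, $WF(v)$ and their fibrewise sum.

**(A3)** Let $h(y_1+it,y')$ be continuous for $0<t<1$, holomorphic in the first variable, and bounded by $c(1-t)^{-n}$. Then $h$ has a distribution limit $u$ as $t\nearrow1$, and $u=0$ only if $h=0$. For every cutoff $\varphi$, the function $\widehat{\varphi u}$ decreases rapidly on closed cones in $\{\xi_1>0\}$. The constants depend on $h$ only through $c$ and $n$.

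**(A4)** If $u(y_1,y')$ is tempered in $y_1\in\mathbb R$ and its partial Fourier transform is supported in $\xi_1\le0$, then $\xi_1\le0$ on $WF(u)$.

**(A5)** Scalar pseudodifferential operators have their usual mapping properties on Hilbert space valued Sobolev spaces, and microlocal partitions of unity exist. Let $P$ have order $n$ and be elliptic on the microsupport of an operator $Q$ of order $0$. Then, for every $m$ and for $u$ supported in a fixed compact set,
$$\|Qu\|_{L^2_s}\le c\big(\|Pu\|_{L^2_{s-n}}+\|u\|_{L^2_{-m}}\big).$$

### A.2. A uniqueness lemma

The following Holmgren type statement is elementary.

**Lemma A.2.1.** *Let $u$ be a distribution on a connected analytic manifold with $WF(u)\cap-WF(u)=\emptyset$. If $u$ is supported in the zero set of a non-zero analytic function $f$, then $u=0$.*

**Proof.** We may assume that $f$ is real. Suppose that $u\ne0$. Choose $y_0\in\operatorname{supp}u$ at which the vanishing order $k\ge1$ of $f$ is minimal. Near $y_0$, some derivative of $f$ of order $k-1$ vanishes on $\operatorname{supp}u$ and has non-zero differential. In suitable coordinates, $u$ is therefore supported in $\{y_1=0\}$.

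For every test function $\varphi$ supported near $y_0$, the function $\tau\mapsto\widehat{\varphi u}(\tau,0)$ is a polynomial. One of the covectors $\pm dy_1$ at $y_0$ is not in $WF(u)$. So this polynomial decreases rapidly on a half line and must vanish. Its value at $0$ is $u(\varphi)$. Hence $y_0\notin\operatorname{supp}u$, a contradiction. ∎

## References

[A85] Allen, B., *Vacuum states in de Sitter space*, Phys. Rev. D **32** (1985), 3136–3149.

[BK14] Bernstein, J., and B. Krötz, *Smooth Fréchet globalizations of Harish-Chandra modules*, Israel J. Math. **199** (2014), 45–111.

[FJ80] Flensted-Jensen, M., *Discrete series for semisimple symmetric spaces*, Ann. of Math. **111** (1980), 253–311.

[FNÓ23] Frahm, J., K.-H. Neeb and G. Ólafsson, *Nets of standard subspaces on non-compactly causal symmetric spaces*, arXiv:2303.10065.

[GKÓ04] Gindikin, S., B. Krötz and G. Ólafsson, *Holomorphic $H$-spherical distribution vectors in principal series representations*, Invent. Math. **158** (2004), 643–682; arXiv:math/0304175.

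[GKÓ06] —, *Holomorphic horospherical transform on non-compactly causal spaces*, arXiv:math/0601728.

[H83] Hörmander, L., "The Analysis of Linear Partial Differential Operators I", Springer, 1983.

[H85] —, "The Analysis of Linear Partial Differential Operators III", Springer, 1985.

[Ho81] Howe, R., *Wave front sets of representations of Lie groups*, in "Automorphic Forms, Representation Theory and Arithmetic", Springer, 1981, 117–140.

[KW91] Kay, B. S., and R. M. Wald, *Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon*, Phys. Rep. **207** (1991), 49–136.

[KS04] Krötz, B., and R. J. Stanton, *Holomorphic extensions of representations: (I) automorphic functions*, Ann. of Math. **159** (2004), 641–724.

[Ma98] Manchon, D., *Front d'onde et propagation des singularités pour un vecteur-distribution*, arXiv:math/9811010.

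[Me94] Melrose, R. B., *Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces*, in "Spectral and Scattering Theory", Dekker, 1994, 85–130.

[ÓS23] Ólafsson, G., and I. Sitiraju, *Analytic wavefront sets of spherical distributions on de Sitter space*, arXiv:2309.10685.

[P72] Poulsen, N. S., *On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups*, J. Funct. Anal. **9** (1972), 87–120.

[R96] Radzikowski, M. J., *Micro-local approach to the Hadamard condition in quantum field theory on curved space-time*, Comm. Math. Phys. **179** (1996), 529–553.

[S24] Simon, T., *Polynomial growth of holomorphic extensions of orbit maps of $K$-finite vectors at the boundary of the crown*, arXiv:2403.13572.

[V13] Vasy, A., *Microlocal analysis of asymptotically hyperbolic and Kerr–de Sitter spaces*, Invent. Math. **194** (2013), 381–513.

[W88] Wallach, N. R., "Real Reductive Groups I", Academic Press, 1988.

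[W92] —, "Real Reductive Groups II", Academic Press, 1992.
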